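# A short disproof of the Salez–Youssef conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salez and Youssef conjectured that a reversible Markov chain with Ollivier curvature at least $K>0$ has log-Sobolev constant at least $cK/\log d$, where $1/d$ is the smallest nonzero transition probability. Münch disproved this using an isocapacitary criterion. We give a shorter proof from the definitions. Every non-increasing probability measure on a path is stationary for a chain whose curvature bound depends only on the length of the path. We can therefore choose the measure first, so that a single test function refutes the conjecture. The argument recovers Münch's quantitative bound with explicit constants. It also shows that $\log d$ cannot be replaced by any function that is $o(d)$.

## 1. Background and result

Let $p$ be an irreducible transition matrix on a finite set, reversible with respect to a probability measure $\pi$. Write $\mathbb E$ for expectation under $\pi$, and set

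$$
\mathcal E(g)=\frac12\sum_{x,y}\pi(x)p(x,y)\big(g(y)-g(x)\big)^2,
\qquad
\operatorname{Ent}(f)=\mathbb E[f\log f]-\mathbb E[f]\log\mathbb E[f].
$$

The log-Sobolev constant and the sparsity parameter are

$$
\alpha=\inf_{f>0\text{ nonconstant}}\frac{\mathcal E(\sqrt f)}{\operatorname{Ent}(f)},
\qquad
d=\max\Big\{\frac1{p(x,y)}:p(x,y)>0\Big\}.
$$

Let $\operatorname{Lip}(f)=\max\{|f(x)-f(y)|:p(x,y)>0\}$. The chain has *Ollivier curvature at least $K$* [7] if

$$
\operatorname{Lip}(pf)\le(1-K)\operatorname{Lip}(f)\qquad\text{for all }f. \tag{1}
$$

This is the dual form of the condition $W_1(p(x,\cdot),p(y,\cdot))\le 1-K$ for all neighbours $x,y$, with respect to the graph distance. The heat semigroup is $P_t=e^{-t}\sum_{j\ge0}t^jp^j/j!$, so (1) implies $\operatorname{Lip}(P_tf)\le e^{-Kt}\operatorname{Lip}(f)$. The latter is the form of the hypothesis used in [6, 8].

### Previous results

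Salez and Youssef [8, Theorem 3] proved that $\alpha\ge K/(33\log d)$ when the Bakry–Émery curvature is at least $K>0$. They proposed the following analogue.

**Conjecture** ([8, Conjecture 1]). *There is a universal $c>0$ such that Ollivier curvature at least $K>0$ implies $\alpha\ge cK/\log d$.*

Münch had earlier refuted the stronger Peres–Tetali conjecture with a three-state chain [5]. As noted in [8], that chain does not contradict the conjecture above. He then disproved this conjecture as well [6]. For large $n$, he constructed birth–death chains on $3n$ states with

$$
K\asymp n^{-2},\qquad d=O(n^2),\qquad \alpha=O\Big(\frac1{n^3\log n}\Big),
\qquad\text{and hence}\qquad
\alpha=O\Big(\frac{K}{n\log d}\Big). \tag{2}
$$

His proof uses the isocapacitary characterization of $\alpha$ due to Schlichting and Slowik [9]. It is the only earlier proof that I know of.

### What is new

We give a simpler, self-contained proof of a statement that contains (2).

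**Theorem.** *For every integer $n\ge1$ and every real $r>1$, there is a lazy reversible birth–death chain on $\{1,\dots,3n\}$ with Ollivier curvature at least $K=1/(36n^2)$ such that*

$$
12n\le d\le 36nr,
\qquad
\alpha\le\frac{3}{4n^3\log r}=\frac{27K}{n\log r}.
$$

Two choices of $r$ are of interest.

**(a) Münch's theorem.** Take $r=n\ge2$. Then $d\le36n^2\le n^8$, so

$$
\alpha\le\frac{3}{4n^3\log n}\le\frac{216\,K}{n\log d}.
$$

This gives every estimate in (2). Letting $n\to\infty$ disproves the conjecture.

**(b) No sublinear function can replace $\log d$.** Take $r=2$. Then $12n\le d\le72n$, so $d\to\infty$ with $n$, and

$$
\alpha\le \frac{3000\,K}{d}.
$$

Thus no bound $\alpha\ge K/\varphi(d)$ with $0<\varphi(d)=o(d)$ holds in general. The chains in [6] have $d=4n^2$, so the estimate proved there is only $\alpha=O\big(K/(\sqrt d\log d)\big)$.

## 2. Proof

**Lemma.** *Let $\pi(1)\ge\dots\ge\pi(N)>0$ be a probability measure on $\{1,\dots,N\}$, where $N\ge2$, and let $K=1/(4N^2)$. For $2\le k\le N$ put*

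$$
c_k=K\sum_{j=k}^N j\,\pi(j),\qquad
p(k,k-1)=\frac{c_k}{\pi(k)},\qquad
p(k-1,k)=\frac{c_k}{\pi(k-1)},
\tag{3}
$$

*and place the remaining mass of each row on the diagonal. Then $c_k\le\pi(k)/4$, and $p$ is a lazy chain, reversible with respect to $\pi$, with Ollivier curvature at least $K$.*

*Proof.* Since $\pi$ is non-increasing,

$$
c_k\le KN^2\pi(k)=\pi(k)/4\le\pi(k-1)/4.
$$

Every jump probability is therefore at most $1/4$, so $p$ is a lazy transition matrix. It is reversible by definition.

Write $a_k=p(k,k-1)$ and $b_k=p(k,k+1)$, with $a_1=b_N=c_{N+1}=0$. The drift $m_k=b_k-a_k$ satisfies

$$
m_1\ge0,\qquad m_k=\frac{c_{k+1}-c_k}{\pi(k)}=-Kk\quad(2\le k\le N).
$$

Given $f$, let $\delta_k=f(k+1)-f(k)$ for $1\le k<N$, and let $\delta_0=\delta_N=0$. Then $pf(k)=f(k)+b_k\delta_k-a_k\delta_{k-1}$. Hence, for $1\le k<N$,

$$
pf(k+1)-pf(k)=a_k\delta_{k-1}+(1-b_k-a_{k+1})\delta_k+b_{k+1}\delta_{k+1}. \tag{4}
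$$

The three coefficients are nonnegative, and their sum is $1+m_{k+1}-m_k\le1-K$. This proves (1). $\square$

*Proof of the theorem.* Apply the lemma with $N=3n$ to the probability measure defined by

$$
\frac{\pi(k-1)}{\pi(k)}=
\begin{cases}
r,& n<k\le 2n,\\
1,&\text{otherwise.}
\end{cases}
$$

This measure is constant on the first third of the path and decays geometrically on the second. On the last third, $B=\{2n+1,\dots,3n\}$, it equals the constant $q=r^{-n}\pi(1)$. In particular,

$$
\pi(B)=r^{-n}\,\pi(\{1,\dots,n\})\le r^{-n}.
$$

*Sparsity.* Keeping only the term $j=\max(k,n)$ in (3) gives

$$
c_k\ge Kn\,\pi(k)\ge Kn\,\pi(k-1)/r.
$$

So each jump probability in (3) is at least $Kn/r=1/(36nr)$. The holding probabilities are at least $1/2$, and $p(3n,3n-1)=3nK=1/(12n)$. Hence $12n\le d\le36nr$.

*The log-Sobolev constant.* Let $g(k)=\max(k-2n,0)$, which is supported on $B$. Then

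$$
\mathcal E(g)=\sum_{k\in B}c_k\le\frac{nq}{4},
\qquad
\mathbb E[g^2]=q\sum_{j=1}^nj^2\ge\frac{n^3q}{3}.
$$

Jensen's inequality for $u\mapsto u\log u$ under $\pi(\cdot\mid B)$ gives $\mathbb E[g^2\log g^2]\ge\mathbb E[g^2]\log\big(\mathbb E[g^2]/\pi(B)\big)$. Therefore

$$
\operatorname{Ent}(g^2)\ge\mathbb E[g^2]\log\frac1{\pi(B)}\ge\frac{n^4q\log r}{3}. \tag{5}
$$

Taking $f=g^2+\eta$ in the definition of $\alpha$ and letting $\eta\downarrow0$, we obtain

$$
\alpha\le\frac{\mathcal E(g)}{\operatorname{Ent}(g^2)}\le\frac{3}{4n^3\log r}.\qquad\square
$$

## 3. Comparison and credit

The geometric idea is Münch's [6]. He uses a birth–death chain with affine drift whose stationary measure drops steeply and then stays roughly flat for a long stretch.

He prescribes the transition probabilities piecewise and checks the curvature in the interior and at both ends. He then has to:

1. solve for $\pi$ and check that $\pi(1)\ge1/2$;
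2. prove that $\pi$ is approximately constant on the tail;
3. bound the mass of the tail from above and from below;
4. estimate a capacity by the series law for resistances;
5. apply the isocapacitary theorem of [9].

Prescribing $\pi$ instead separates the two halves of the problem. The curvature bound uses nothing about $\pi$ except monotonicity. The bound on $\alpha$ uses nothing about the nearest-neighbour jump probabilities except that they are at most $1/4$. Steps 1–3 disappear, because the tail is exactly flat and exponentially small by definition. Steps 4 and 5 are replaced by a sum of squares and Jensen's inequality. The separation also leaves the decay rate $r$ free, which yields (b).

The individual tools are classical, and each was proved above in the form needed. The tail sum in (3) is an uncentred version of the discrete Stein kernel; see, for example, [2]. Identity (4) is the discrete-time form of the gradient commutation relation for birth–death chains [1], and the resulting curvature criterion appears in [4]. The first inequality in (5) is the usual link between log-Sobolev inequalities and the spectral profile; see [3].
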